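\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title[Descent Decompositions of Symmetric Cones]{Lattice Point Generating Functions and Descent Decompositions of Arbitrary Symmetric Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Fp}{\mathbf{F}_p}

\begin{document}

\begin{abstract}
Beck, Bliem, Braun, and Savage expressed the generating function of a cone with reflection symmetry through descent sets. They assumed that the group is almost irreducible, that the cone is defined by one orbit of inequalities, and that it meets a chamber in a unimodular cone. We prove a cancellation-free descent formula without any of these assumptions. We lift it to a splitting of the semigroup ring of the cone into rank-one modules over its invariants, and show that a finite group admits such a splitting only if it is generated by reflections. The same argument settles, over the integers, Lorenz's question on multiplicative invariants that are semigroup algebras.
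\end{abstract}

\maketitle

\section{Introduction}

Building on the enumeration of symmetrically constrained compositions by Beck--Gessel--Lee--Savage \cite{BGLS}, Beck--Bliem--Braun--Savage \cite{BBBS} studied the generating function
\[
f_C := \sum_{x \in C \cap \Gamma} z^x
\]
of a cone $C$ and a lattice $\Gamma$ that are invariant under a finite reflection group $W$. Their main theorem \cite[Theorem 2.8]{BBBS} has three hypotheses:
\begin{itemize}
\item $W$ is \textbf{almost irreducible}: the ambient space is the sum of a nontrivial irreducible representation and a fixed line;
\item $C$ is \textbf{monoconditional}: it is cut out by the orbit of one inequality;
\item the intersection $C_+$ of $C$ with a chamber is \textbf{unimodular}: it is generated by a basis $b_1, \ldots, b_n$ of $\Gamma$.
\end{itemize}
With $D(\sigma)$ the right descent set of $\sigma$ and the $b_j$ suitably numbered, it states that
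\begin{equation} \label{old}
f_C = \sum_{\sigma \in W} \frac{\prod_{j \in D(\sigma)} z^{\sigma b_j}}{(1-z^{\sigma b_1}) \cdots (1-z^{\sigma b_n})} \, .
\end{equation}
For monoconditional cones and $S_n$ acting on $\Z^n$, the non-unimodular case is treated in \cite[Theorem 2]{BGLS}.

We remove all three hypotheses. Theorem~\ref{main} writes the generating function of every salient rational symmetric cone, without cancellation, as a finite sum of shifted expressions of the form \eqref{old}. It also determines when all of these can be taken unimodular. This depends only on $W$ and $\Gamma$, and it holds for each lattice used in \cite{BBBS}. Half-open triangulations \cite{KV} give positive formulas for arbitrary cones, and invariant triangulations give equivariant Ehrhart series \cite{Stapledon}, but the numerators obtained in these ways are in general not governed by descent sets. We obtain descent sets from a dissection of $C_+$ adapted to the walls of the chamber.

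We then ask how far the descent decomposition reaches. The closest result here is that of Crowley--Gong--Simpson \cite[Theorem 1.2]{CGS}, who proved $\Z[C \cap \Gamma]^W \cong \Z[C_+ \cap \Gamma]$, extending work of Farkas and Lorenz \cite{Lorenz01, Lorenz05}. Theorem~\ref{module} describes the whole of $\Z[C \cap \Gamma]$ as a module over this ring: it has one summand of rank one for each $\sigma \in W$, determined by $D(\sigma)$. For almost irreducible groups, the other two hypotheses of \eqref{old} turn out to say exactly that this module is free.

Finally, Theorem~\ref{converse} shows that no other finite group admits such a splitting, and that no other finite group has a semigroup ring as its ring of invariants. Lorenz \cite{Lorenz01} (see also \cite[Chapter 10]{Lorenz05}) asked whether multiplicative invariants that are semigroup algebras must come from reflection groups, and proved this for fixed point free actions. Reichstein \cite{Reichstein} proved a related statement for SAGBI bases. Theorem~\ref{converse} gives a positive answer over $\Z$. Over a single field the answer can be negative (Remark~\ref{field}).

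Section~\ref{general} proves the descent formula, Section~\ref{rings} its ring-theoretic form, and Section~\ref{arbitrary} the converse. Section~\ref{hyper} contains an example and computes the generating functions asked for in \cite[Remark 4.5]{BBBS}.

\bigskip

\emph{2020 Mathematics Subject Classification}. 05A15, 13A50, 20F55, 52B20.

\bigskip

\emph{Keywords}. Symmetric cone, descent set, reflection group, semigroup ring, multiplicative invariants.

\section{General theory} \label{general}

This section leads to the descent formula, Theorem~\ref{main}. Its geometric input is the dissection in Lemma~\ref{collars}, which Proposition~\ref{tiling} turns into a partition of the lattice points.

\subsection{Reflection groups, lattices, and descents}

Let $V$ be a Euclidean space of dimension $n \geq 1$, let $\Gamma \subset V$ be a lattice of full rank, and let $W \subset \mathrm{O}(V)$ be any finite reflection group preserving $\Gamma$. Fix a closed chamber $F$ with walls $H_1, \ldots, H_r$, simple reflections $s_1, \ldots, s_r$, and length function $l$. Put $[r] := \{1, \ldots, r\}$, $\N := \{0,1,2,\ldots\}$, and
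\[
D(\sigma) := \{ j \in [r] \mid l(\sigma s_j) < l(\sigma) \} \, , \qquad J(x) := \{ j \in [r] \mid x \in H_j \} \, .
\]
For $J \subset [r]$, let $J^c := [r] \setminus J$ and $H_J := \bigcap_{j \in J} H_j$, with $H_\emptyset = V$. Let $W_J$ be the subgroup generated by the $s_j$ with $j \in J$.

Let $\alpha_j$ be the primitive element of the dual lattice $\Gamma^*$ that vanishes on $H_j$ and is nonnegative on $F$. Then $s_j x = x - \alpha_j(x) \beta_j$ for an inner normal $\beta_j$ of $H_j$. Taking $x \in \Gamma$ with $\alpha_j(x) = 1$ shows that $\beta_j \in \Gamma$. The $\alpha_j$ are linearly independent, and so are the $\beta_j$. Write $\mu \leq \lambda$ if $\lambda - \mu \in \sum_j \R_{\geq 0} \beta_j$. We use three standard facts; see \cite[\S\S 1.10, 1.12]{Humphreys} and \cite[\S 2.3]{CGS}.
\begin{enumerate}
\item[(R1)] Each orbit meets $F$ exactly once, and the stabilizer of $\lambda \in F$ is $W_{J(\lambda)}$.
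\item[(R2)] Each left coset of $W_J$ contains exactly one $\sigma$ with $D(\sigma) \cap J = \emptyset$. It satisfies $l(\sigma u) = l(\sigma) + l(u)$ for all $u \in W_J$.
\item[(R3)] If $\lambda \in F$, then $\sigma\lambda \leq \lambda$ for all $\sigma \in W$, and every $\mu \in F$ with $\mu \leq \lambda$ lies in the convex hull of $W\lambda$.
\end{enumerate}

For each $j$, fix $v_j \in \Gamma$ such that $\alpha_i(v_j) = 0$ for $i \neq j$ and $\alpha_j(v_j)$ is positive and as small as possible. We call $\Gamma$ \textbf{split} if $\alpha_j(v_j) = 1$ for all $j$, or equivalently, if $\alpha_1, \ldots, \alpha_r$ extend to a basis of $\Gamma^*$.

\begin{example}
Weight lattices are split. So are the lattices used for types $A$, $B$, and $D$ in \cite{BBBS}. The root lattice of type $A_2$ is not.
\end{example}

A \textbf{symmetric cone} is a $W$-invariant rational convex polyhedral cone $C \subset V$. We always assume that $C$ spans $V$. This costs nothing, since $W$ acts on the span of $C$ as a reflection group. The cone is \textbf{salient} if it contains no line. Put
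\[
C_+ := C \cap F \, , \qquad C_J := C_+ \setminus \bigcup_{j \in J} H_j \, .
\]
By (R1) and (R2), every $x \in V$ has a unique \textbf{normal form} $x = \sigma\lambda$ with $\lambda \in F$ and $D(\sigma) \cap J(\lambda) = \emptyset$. Hence, as in \cite[Proposition 2.6]{BBBS},
\begin{equation} \label{disjoint}
C = \bigsqcup_{\sigma \in W} \sigma \, C_{D(\sigma)} \, .
\end{equation}

\subsection{Dissections of symmetric cones}

For the rest of Section~\ref{general}, let $C$ be a salient symmetric cone. Summing the orbit of an interior lattice point gives a $W$-fixed lattice point $\xi \neq 0$ in the interior of $C$. It lies on every wall.

Call a full-dimensional rational cone $K \subset C_+$ \textbf{admissible} if each of its facet hyperplanes that contains $\xi$ is one of $H_1, \ldots, H_r$. Since $\xi$ is interior to $C$, the cone $C_+$ is admissible.

A \textbf{collar} of type $I \subset [r]$ is a cone of the form
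\begin{equation} \label{collar}
L = Q + \sum_{j \in I} \R_{\geq 0} \, c_j \subset C_+ \, , \qquad c_j \in v_j + (\Gamma \cap H_I) \, ,
\end{equation}
where $Q$ is a rational cone spanning $H_I$ and no facet of $Q$ has $\xi$ in its linear span. As $V = H_I \oplus \bigoplus_{j \in I} \R c_j$, a collar is the product of $Q$ and an orthant. Its facet hyperplanes are therefore the walls $H_j$ with $j \in I$, together with the hyperplanes spanned by a facet of $Q$ and all the $c_j$. We call the latter \textbf{lateral}. A lateral hyperplane meets $H_I$ in the span of a facet of $Q$, so it does not contain $\xi$.

\begin{lemma} \label{collars}
Every admissible cone is a union of finitely many collars with pairwise disjoint interiors.
\end{lemma}

\begin{proof}
For an admissible cone $K$, let $\mathcal{I}(K)$ be the set of all $I \subset [r]$ such that $K \cap H_I$ spans $H_I$. It contains $\emptyset$. We use induction on $\lvert \mathcal{I}(K) \rvert$.

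Choose $I \in \mathcal{I}(K)$ maximal under inclusion, and put $Q := K \cap H_I$. Each facet of $Q$ spans $H_I \cap H$ for some facet hyperplane $H \not\supset H_I$ of $K$. If this span contained $\xi$, then $H = H_j$ for some $j \notin I$, and $I \cup \{j\} \in \mathcal{I}(K)$. This contradicts maximality, so no facet of $Q$ has $\xi$ in its span. If $I = \emptyset$, then $K = Q$ is a collar, which also starts the induction.

Otherwise, take a lattice point $q$ in the relative interior of $Q$. A facet hyperplane of $K$ through $q$ contains $Q$, hence $H_I$, hence $\xi$. So it is a wall containing $H_I$, that is, one of the $H_i$ with $i \in I$. All other facet inequalities of $K$ are strict at $q$. Consequently $c_j := Nq + v_j \in K$ for all $j \in I$ if the integer $N$ is large, and \eqref{collar} defines a collar $L \subset K$.

Cut $K$ along the lateral hyperplanes of $L$. These miss $\xi$, so the full-dimensional cells are admissible. One of them is $L$. Any other cell $K'$ is separated from $L$ by a lateral hyperplane. Since $K' \cap H_I \subset Q \subset L$, the set $K' \cap H_I$ lies in that hyperplane and does not span $H_I$. Thus $\mathcal{I}(K') \subset \mathcal{I}(K) \setminus \{I\}$, and the induction hypothesis applies to $K'$.
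\end{proof}

A \textbf{tile} is a pair $(p, B)$, consisting of a point $p \in C_+ \cap \Gamma$ and a basis $B \subset C_+ \cap \Gamma$ of $V$, with the following property:
\begin{center}
for each $j \in J(p)$, exactly one element of $B$ lies outside $H_j$.
\end{center}
We denote this element by $b_j$. As $B \setminus \{b_j\}$ spans $H_j$, distinct $j \in J(p)$ give distinct $b_j$. A \textbf{tiling} is a finite set $\mathcal{T}$ of tiles such that
\[
C_+ \cap \Gamma = \bigsqcup_{(p,B) \in \mathcal{T}} (p + \N B) \, ,
\]
where $\N B$ is the monoid generated by $B$. A tiling is \textbf{unimodular} if each $B$ is a basis of $\Gamma$.

\begin{proposition} \label{tiling}
A tiling exists. A unimodular tiling exists if and only if $\Gamma$ is split.
\end{proposition}

\begin{proof}
We use the perturbation method of \cite{KV}. For a cone $K$ and a vector $\eta$, let
\[
K^\eta := \{ x \mid x + \varepsilon \eta \in K \text{ for all sufficiently small } \varepsilon > 0 \} \subset K \, .
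\]
Dissect $C_+$ into collars by Lemma~\ref{collars}, and let $x \in C_+$. For all small $\varepsilon > 0$, the point $x_\varepsilon := x + \varepsilon\xi \in C_+$ stays strictly on one side of each lateral hyperplane of each collar. A collar containing $x_\varepsilon$ therefore contains a neighborhood of $x_\varepsilon$ in $F$. So exactly one collar contains $x_\varepsilon$, and it does not depend on $\varepsilon$. This shows that $C_+ = \bigsqcup_L L^\xi$.

Let $L$ be one of the collars, written as in \eqref{collar}. Then
\begin{equation} \label{miss}
L^\xi \cap H_j = \emptyset \qquad \text{for } j \notin I \, .
\end{equation}
Indeed, suppose $x \in L^\xi \cap H_j$. The lateral inequalities of $L$ are strict at $x_\varepsilon$, and $\alpha_i(v_j) = 0$ for $i \in I$. Hence $x_\varepsilon - \delta v_j \in L$ for small $\delta > 0$. But $\alpha_j$ is negative at this point, whereas $L \subset F$.

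Triangulate $Q$ into cones $\tau$ generated by bases of $\Gamma \cap H_I$; every salient rational cone has such a triangulation \cite[Theorem 11.1.9]{CLS}. Choose $\eta \in H_I$ outside the spans of the facets of all $\tau$, and on the same side as $\xi$ of each facet of $Q$. Then $Q^\xi = Q^\eta = \bigsqcup_\tau \tau^\eta$. Since $\xi \in H_I$,
\[
L^\xi = Q^\xi + \sum_{j \in I} \R_{\geq 0} \, c_j = \bigsqcup_\tau \Delta_\tau \, , \qquad \Delta_\tau := \tau^\eta + \sum_{j \in I} \R_{\geq 0} \, c_j \, .
\]
Let $B$ consist of the generators of $\tau$ and the $c_j$. Then $\Delta_\tau$ is the set of nonnegative combinations of $B$ in which certain coefficients are required to be positive. Restrict these coefficients to $(0,1]$ and the others to $[0,1)$, and let $\Pi$ be the set of lattice points in the resulting parallelepiped. Then $\Delta_\tau \cap \Gamma = \bigsqcup_{p \in \Pi} (p + \N B)$. For $p \in \Pi$ we have $J(p) \subset I$ by \eqref{miss}, and for $j \in I$ the only element of $B$ outside $H_j$ is $c_j$. So each $(p,B)$ is a tile, and together these form a tiling.

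If $\Gamma$ is split, then $x - \sum_{j \in I} \alpha_j(x) c_j \in \Gamma \cap H_I$ for all $x \in \Gamma$, so each $B$ above is a basis of $\Gamma$. Conversely, consider the tile covering $0$ in a unimodular tiling. It has $p = 0$, since $C$ is salient. So each $\alpha_j$ vanishes on all but one element of $B$. Being primitive and nonnegative on $B$, the $\alpha_j$ belong to the dual basis, and $\Gamma$ is split.
\end{proof}

\subsection{Generating functions for symmetric cones}

All series below enumerate subsets of $C \cap \Gamma$, so they have a common domain of convergence.

\begin{theorem} \label{main}
Let $W$ be a finite reflection group, $\Gamma$ a $W$-invariant lattice, and $C$ a salient symmetric cone. Then there is a tiling $\mathcal{T}$, and for any tiling
\begin{equation} \label{new}
f_C = \sum_{(p,B) \in \mathcal{T}} \ \sum_{\sigma \in W} \frac{z^{\sigma p} \prod_{j \in D(\sigma) \cap J(p)} z^{\sigma b_j}}{\prod_{b \in B} (1 - z^{\sigma b})} \, .
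\end{equation}
Expanded into geometric series, the summands enumerate pairwise disjoint subsets of $C \cap \Gamma$. All the sets $B$ can be chosen to be bases of $\Gamma$ if and only if $\Gamma$ is split.
\end{theorem}

If $C_+$ is generated by a basis $B$ of $\Gamma$, then the single tile $(0,B)$ is a tiling and \eqref{new} becomes \eqref{old}. In general, each tile contributes a multivariate Eulerian polynomial of a parabolic subgroup.

\begin{corollary} \label{ehrhart}
Let $\deg \in \Gamma^*$ be $W$-invariant and positive on $C \setminus \{0\}$. Then
\[
\sum_{x \in C \cap \Gamma} t^{\deg x} = \sum_{(p,B) \in \mathcal{T}} [W : W_{J(p)}] \, t^{\deg p} \, \frac{\sum_{u \in W_{J(p)}} \prod_{j \in D(u)} t^{\deg b_j}}{\prod_{b \in B} (1 - t^{\deg b})} \, .
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{ehrhart}]
The existence statements are Proposition~\ref{tiling}. Let $(p,B)$ be a tile and $x = p + \sum_{b \in B} k_b b$ with $k_b \in \N$. If $j \notin J(p)$, then $x \notin H_j$. If $j \in J(p)$, then $x \notin H_j$ exactly when $k_{b_j} \geq 1$. Hence, for every $J \subset [r]$,
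\begin{equation} \label{CJ}
C_J \cap \Gamma = \bigsqcup_{(p,B) \in \mathcal{T}} \Bigl( p + \sum_{j \in J \cap J(p)} b_j + \N B \Bigr) .
\end{equation}
Substituting this into \eqref{disjoint} proves the theorem. For the corollary, write $\sigma = \sigma' u$ with $u \in W_{J(p)}$ and $\sigma'$ shortest in its coset. Then $D(\sigma) \cap J(p) = D(u)$ by (R2).
\end{proof}

\section{Semigroup rings of symmetric cones} \label{rings}

We now lift \eqref{disjoint} to an isomorphism of modules. In this section $C$ need not be salient; in particular $C = V$ is allowed.

Let $R := \Z[C \cap \Gamma]$, with monomials $z^x$, and $A := \Z[C_+ \cap \Gamma]$, with monomials $y^\lambda$. The $y^\lambda$ with $\lambda \in C_J \cap \Gamma$ span a nonzero ideal $A_J$ of $A$.

Define $\omega_j$ in the span of $\beta_1, \ldots, \beta_r$ by $\alpha_i(\omega_j) = \delta_{ij}$, and put $\omega_J := \sum_{j \in J} \omega_j$. Let $\Lambda \supset \Gamma$ be the group of all $x \in V$ on which every $\alpha_j$ is an integer. Since $\beta_j \in \Gamma$, induction on length gives
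\begin{equation} \label{congruence}
\sigma x - x \in \Gamma \qquad \text{for } x \in \Lambda, \ \sigma \in W \, .
\end{equation}
For $\lambda \in F \cap \Lambda$, the vector $\lambda^0 := \lambda - \sum_j \alpha_j(\lambda) \omega_j$ is fixed by $W$. In the group ring of $V$, set
\[
m^\lambda := z^{\lambda^0} \prod_{j=1}^r \Bigl( \sum_{x \in W\omega_j} z^x \Bigr)^{\alpha_j(\lambda)} .
\]
These elements are $W$-invariant and satisfy $m^{\lambda + \mu} = m^\lambda m^\mu$. The next lemma is a version for cones of the triangularity behind the descent bases of Garsia--Stanton \cite{GS}; see also \cite{Steinberg, ABR, BO}.

\begin{lemma} \label{triangular}
Let $\lambda \in C_J \cap \Gamma$ and $\sigma \in W$. Then
\[
z^{\sigma \omega_J} m^{\lambda - \omega_J} - \sum_{x \in \sigma W_{J^c} \lambda} z^x
\]
is a sum of monomials $z^{\tau\mu}$ with $\tau \in W$, $\mu \in C_+ \cap \Gamma$, and $\mu < \lambda$.
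\end{lemma}

\begin{proof}
Write $\lambda = \lambda^0 + \sum_i \omega_{j_i}$. Each $j \in J$ occurs among the $j_i$; mark one occurrence. The terms of $z^{\sigma \omega_J} m^{\lambda - \omega_J}$ have exponents $x = \lambda^0 + \sum_i x_i$, where $x_i = \sigma\omega_{j_i}$ for marked $i$ and $x_i$ ranges over $W\omega_{j_i}$ for unmarked $i$. By \eqref{congruence}, $x \in \Gamma$. Write $x = \tau\mu$ with $\mu \in F$. Then
\[
\lambda - \mu = \sum_i (\omega_{j_i} - \tau^{-1} x_i) \, ,
\]
and each summand is $\geq 0$ by (R3). Thus $\mu \leq \lambda$, and $\mu \in C$ by (R3) again.

The same equation shows that, for a given $\tau$, we have $x = \tau\lambda$ if and only if $x_i = \tau\omega_{j_i}$ for all $i$. So $z^{\tau\lambda}$ occurs at most once. It occurs exactly when $\tau\omega_j = \sigma\omega_j$ for all $j \in J$, which by (R1) means $\tau \in \sigma W_{J^c}$.
\end{proof}

For $J \subset [r]$, let $M_J \subset \Q[W]$ be the left ideal spanned by the coset sums $[\sigma W_{J^c}] := \sum_{u \in W_{J^c}} \sigma u$. Then $M_I \subset M_J$ for $I \subset J$. Let $U_J$ be a $W$-invariant complement of $\sum_{I \subsetneq J} M_I$ in $M_J$. The $U_J$ are Solomon's \textbf{descent representations} \cite{Solomon}.

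\begin{theorem} \label{module}
For every symmetric cone $C$, the following hold.
\begin{enumerate}
\item[(i)] \textup{(\cite[Theorem 1.2]{CGS})} The map $y^\lambda \mapsto m^\lambda$ is a ring isomorphism $A \to R^W$.
\item[(ii)] There is an isomorphism of $A$-modules
\[
\bigoplus_{\sigma \in W} A_{D(\sigma)} \longrightarrow R
\]
that sends $y^\lambda$ in the summand of $\sigma$ to $e_{\sigma\lambda} := z^{\sigma\omega_{D(\sigma)}} m^{\lambda - \omega_{D(\sigma)}}$.
\item[(iii)] There is a $W$-equivariant isomorphism of $A$-modules
\[
\bigoplus_{J \subset [r]} U_J \otimes_\Z A_J \longrightarrow \Q \otimes_\Z R \, .
\]
\end{enumerate}
These maps preserve the grading by any $W$-invariant linear form.
\end{theorem}

\begin{proof}
By (R3), each $\lambda \in C_+ \cap \Gamma$ has only finitely many elements of $C_+ \cap \Gamma$ below it. The orbit sums form a $\Z$-basis of $R^W$. By Lemma~\ref{triangular} with $J = \emptyset$, the $m^\lambda$ are unitriangular with respect to this basis. This gives (i).

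For normal forms, put $\tau\mu \prec \sigma\lambda$ if $\mu < \lambda$, or if $\mu = \lambda$ and $l(\tau) > l(\sigma)$. Each point of $C \cap \Gamma$ has finitely many predecessors in this partial order. Let $\sigma\lambda \in C \cap \Gamma$ be in normal form and $J = D(\sigma)$. As $J(\lambda) \subset J^c$, every point of $\sigma W_{J^c}\lambda$ has a normal form $\tau\lambda$ with $\tau \in \sigma W_{J^c}$. By (R2), $l(\tau) > l(\sigma)$ unless $\tau = \sigma$. So Lemma~\ref{triangular} shows that $e_x - z^x$ is a sum of monomials $z^{x'}$ with $x' \in C \cap \Gamma$ and $x' \prec x$. Hence the $e_x$ with $x \in C \cap \Gamma$ form a $\Z$-basis of $R$. Together with \eqref{disjoint} and $m^\mu e_{\sigma\lambda} = e_{\sigma(\lambda + \mu)}$, this gives (ii).

Let $S \subset [r]$. The sums $[\sigma W_{S^c}]$ with $D(\sigma) \subset S$ form a basis of $M_S$. By (R2), the sums $[\sigma W_{D(\sigma)^c}]$ with $D(\sigma) \subset S$ are unitriangular with respect to it, so they form a basis as well. It follows that $\dim U_J = \lvert \{ \sigma \mid D(\sigma) = J \} \rvert$. The $U_J$ with $J \subset S$ span $M_S$ by induction on $\lvert S \rvert$, and counting dimensions gives $M_S = \bigoplus_{J \subset S} U_J$.

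Define the map in (iii) by restricting the maps
\[
M_J \otimes A_J \to \Q \otimes R \, , \qquad [\sigma W_{J^c}] \otimes y^\lambda \mapsto z^{\sigma\omega_J} m^{\lambda - \omega_J} .
\]
These are well defined, $W$-equivariant, and $A$-linear. Fix $\lambda$ and put $S = J(\lambda)^c$. The part of the source belonging to $y^\lambda$ is $\bigoplus_{J \subset S} U_J = M_S$. By Lemma~\ref{triangular}, modulo orbits of points $\mu < \lambda$, our map acts on this part by $[\sigma W_{S^c}] \mapsto z^{\sigma\lambda}$. This is an isomorphism onto the span of the monomials of the orbit $W\lambda$. Our map is therefore block triangular with invertible diagonal blocks, which gives (iii). The statement on gradings is clear from the formulas.
\end{proof}

Combining (iii) with \eqref{CJ} gives an equivariant form of Corollary~\ref{ehrhart}. It computes the equivariant Ehrhart series of every rational polytope with reflection symmetry.

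\begin{corollary}
In the situation of Corollary~\ref{ehrhart}, let $X_k$ be the permutation representation of $W$ on the lattice points of degree $k$ in $C$. Then, over the representation ring of $W$,
\[
\sum_{k \geq 0} [X_k] \, t^k = \sum_{(p,B) \in \mathcal{T}} \ \sum_{J \subset [r]} [U_J] \, \frac{t^{\deg p} \prod_{j \in J \cap J(p)} t^{\deg b_j}}{\prod_{b \in B} (1 - t^{\deg b})} \, .
\]
\end{corollary}

Theorem~\ref{module} also explains the hypotheses of \eqref{old}.

\begin{corollary}
Let $W$ be almost irreducible and $C$ salient. Then $R$ is free over $R^W$ if and only if $C$ is monoconditional and $C_+$ is unimodular. In that case the numerators in \eqref{old} form a basis.
\end{corollary}

\begin{proof}
Here $r = n-1$. Every wall carries a facet of $C_+$, because $C_+$ agrees with $F$ near $\xi$. Suppose that $C_+$ is unimodular, with generators numbered so that $\alpha_i(b_j) = \delta_{ij}$, and put $b_J := \sum_{j \in J} b_j$. Then $A_J = y^{b_J} A$. Since $b_J - \omega_J$ is fixed by $W$, the map in Theorem~\ref{module}(ii) sends the generator of $A_{D(\sigma)}$ to $z^{\sigma b_{D(\sigma)}}$. So these monomials form a basis.

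Conversely, let $R$ be free. As $D(s_j) = \{j\}$, the ideal $A_{\{j\}}$ is projective. It therefore becomes principal in the localization of $\Q \otimes A$ at the ideal spanned by the nonconstant monomials. So it has a single minimal monomial generator, that is,
\[
C_{\{j\}} \cap \Gamma = b_j + (C_+ \cap \Gamma)
\]
for some $b_j$. Every facet of $C_+$ other than $C_+ \cap H_j$ meets the left-hand side, and hence contains $b_j$. The left-hand side also contains a point with $\alpha_j = 1$: to any lattice point with this property, add a large multiple of a lattice point in the relative interior of $C_+ \cap H_j$. Thus $\alpha_i(b_j) = \delta_{ij}$.

If $b_n$ is the primitive lattice vector on the ray through $\xi$, it follows that $b_1, \ldots, b_n$ is a basis of $\Gamma$. Any facet of $C_+$ that is not in a wall contains $b_1, \ldots, b_{n-1}$. So there is only one such facet, and $C_+$ is generated by $b_1, \ldots, b_n$. Each facet of $C$ has a $W$-translate that meets $F$ in this facet, so $C$ is monoconditional.
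\end{proof}

\section{Cones with arbitrary finite symmetry} \label{arbitrary}

We now show that Theorem~\ref{module} cannot be extended to any further group. Let $G \subset \mathrm{O}(V)$ be a finite group preserving $\Gamma$ and a full-dimensional rational polyhedral cone $C$, not necessarily salient. Again put $R := \Z[C \cap \Gamma]$.

\begin{theorem} \label{converse}
The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is generated by reflections.
\item[(b)] $R$ is a direct sum of $R^G$-modules of rank one.
\item[(c)] The inclusion $R^G \subset R$ splits as a map of $R^G$-modules.
\item[(d)] $R^G$ is isomorphic to $\Z[S]$ for some commutative monoid $S$.
\end{enumerate}
\end{theorem}

For $C = V$, the implication (d)$\Rightarrow$(a) answers Lorenz's question over $\Z$. For permutation groups acting on the positive orthant, the equivalence of (a) and (c) and the criterion in the following lemma are known; see Maithani \cite[Theorem 7.1 and Corollary 7.3]{Maithani}. For linear actions, the direct summand property was studied by Broer \cite{Broer}.

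Let $W$ be the normal subgroup of $G$ generated by its reflections. For a prime $p$, put $R_p := \Fp[C \cap \Gamma]$. The orbit sums form a basis of the invariants over any coefficient ring, so $R_p^G = R^G / pR^G$. Let $\epsilon$ denote the ring homomorphism that sends every $z^x$ to $1$.

\begin{lemma} \label{index}
If there is an $R_p^G$-linear map $\pi \colon R_p \to R_p^G$ with $\epsilon(\pi(1)) \neq 0$, then $p$ does not divide $[G : W]$.
\end{lemma}

\begin{proof}
Let $\xi$ be a $G$-fixed lattice point in the interior of $C$. Inverting $z^\xi$ turns $R_p$ into the Laurent polynomial ring $L := \Fp[\Gamma]$, so $\pi$ extends to a map $L \to L^G$. It extends further to an $E^G$-linear map $E \to E^G$, where $E$ is the fraction field of $L$. The extension $E^W / E^G$ is Galois with group $G/W$, so its trace form is nondegenerate. Hence there is $c \in E^W$ with
\begin{equation} \label{trace}
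\pi(f) = \sum_{g \in G/W} g(c) \, g(f) \qquad \text{for all } f \in L^W .
\end{equation}
It suffices to show that $c \in L$, for then $\epsilon(\pi(1)) = [G:W] \, \epsilon(c)$.

Let $h$ be an irreducible element of the unique factorization domain $L$. We claim that the ring homomorphisms
\[
\chi_g \colon L^W \to L/(h) \, , \qquad f \mapsto g(f) \bmod h \qquad (g \in G/W)
\]
are pairwise distinct. Suppose $\chi_g = \chi_{g'}$ for some $g, g' \in G$. Let $z_1, \ldots, z_n$ be the monomials of a basis of $\Gamma$. The polynomial $\prod_{w \in W} (X - \sum_i T_i \, w(z_i))$ in the variables $X, T_1, \ldots, T_n$ has coefficients in $L^W$. Therefore
\[
\prod_{w \in W} \Bigl( X - \sum_i T_i \, gw(z_i) \Bigr) \equiv \prod_{w \in W} \Bigl( X - \sum_i T_i \, g'w(z_i) \Bigr) \pmod h \, .
\]
Substitute $X = \sum_i T_i \, g'(z_i)$. Since $L/(h)$ is a domain, there is $w \in W$ with $gw(z_i) \equiv g'(z_i)$ for all $i$. For $\gamma := gw(g')^{-1}$, this means $z^{\gamma x - x} \equiv 1$ for all $x \in \Gamma$. So $L/(h)$, which has dimension $n-1$, is a quotient of $\Fp[\Gamma / (\gamma - 1)\Gamma]$, which has dimension $n - \operatorname{rank}(\gamma - 1)$. Thus the orthogonal map $\gamma$ is the identity or a reflection. Hence $\gamma \in W$ and $gW = g'W$, which proves the claim.

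If $c \notin L$, choose $h$ such that $c$ has a pole along $h$. Let $e \geq 1$ be the largest pole order along $h$ among the $g(c)$. Multiplying \eqref{trace} by $h^e$ and reducing modulo $h$ gives a nontrivial linear relation among the $\chi_g$ over the fraction field of $L/(h)$. This contradicts Dedekind's theorem on the linear independence of distinct characters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
By Theorem~\ref{module}, (a) implies (b), (c), and (d); for (c), note that the summand of $\sigma = 1$ is $R^W$. We show that each of (b), (c), (d) provides a map $\pi$ as in Lemma~\ref{index} for every prime $p$. This forces $G = W$.

Assume (c). Then we can reduce a retraction $R \to R^G$ modulo $p$.

Assume (b). Writing $1$ as the sum of its components, we find an element $u$ of some rank-one summand $M$ with $\epsilon(u) \not\equiv 0 \pmod p$. Let $\rho \colon R \to M$ be the projection, and put
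\[
\pi(f) := \rho(uf) \prod_{g \neq 1} g(u) = \frac{\rho(uf)}{u} \prod_{g \in G} g(u) \, .
\]
The first expression lies in $R$. The second is $G$-invariant, because $M$ has rank one and so $\rho(uf)/u$ lies in the fraction field of $R^G$. Thus $\pi \colon R \to R^G$ is $R^G$-linear with $\epsilon(\pi(1)) = \epsilon(u)^{\lvert G \rvert}$, and we reduce it modulo $p$.

Assume (d). We use a Frobenius argument that goes back to Hochster \cite{Hochster}. Identify $R_p^G$ with $\Fp[S]$, with monomials $y^s$. As a ring of invariants of $R_p$, it is a finitely generated normal domain. So $S$ is a normal affine monoid \cite[\S\S 1.1--1.2]{Lorenz01}, which means that
\[
S = \{ s \in \Z^d \mid \ell_1(s) \geq 0, \ldots, \ell_k(s) \geq 0 \}
\]
for some integral linear forms $\ell_i$. Choose $x \in C \cap \Gamma$ with trivial stabilizer. The map
\[
\theta \colon R_p \to R_p^G \, , \qquad \theta(f) := \sum_{g \in G} g(z^x f)
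\]
is $R_p^G$-linear, and $\theta(1) \neq 0$. Write $\theta(1) = \sum_s c_s y^s$ and fix $s_0$ with $c_{s_0} \neq 0$. Let $q$ be a power of $p$ that exceeds every $\ell_i(s_0)$, and is so large that no other exponent occurring in $\theta(1)$ is congruent to $s_0$ modulo $q\Z^d$. Define an $\Fp$-linear map $\psi \colon \Fp[S] \to \Fp[S]$ by
\[
\psi(y^s) := \begin{cases} y^{(s - s_0)/q} & \text{if } s - s_0 \in q\Z^d , \\ 0 & \text{otherwise.} \end{cases}
\]
In the first case each $\ell_i((s-s_0)/q)$ is an integer greater than $-1$, so $\psi$ is well defined. Checking on monomials gives $\psi(a^q a') = a \, \psi(a')$ for $a, a' \in \Fp[S]$. Hence $\pi(f) := \psi(\theta(f^q))$ is $R_p^G$-linear, and $\pi(1) = c_{s_0}$ is a nonzero constant.
\end{proof}

\begin{remark} \label{field}
The integers cannot be replaced by an arbitrary field. Let $\Gamma$ be the weight lattice of type $A_4$, let $C = V$, and let $G = S_5 \times \{\pm 1\}$. The reflections in $G$ generate only $S_5$. Put $m_j := m^{\omega_j}$. The element $-1$ interchanges $m_j$ and $m_{5-j}$. So over a field $k$ of characteristic other than $2$, with $u = m_1 - m_4$ and $v = m_2 - m_3$,
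\[
k[\Gamma]^G = k[m_1 + m_4, \, m_2 + m_3, \, u^2, \, uv, \, v^2]
\]
is a semigroup algebra. We do not classify the groups for which this happens over a given field.
\end{remark}

\section{Cones with hyperoctahedral symmetry} \label{hyper}

In this section $\Gamma = \Z^n$, and $W$ acts by signed permutations on the first $d := n-1$ coordinates. We take $F = \{ x \mid 0 \leq x_1 \leq \cdots \leq x_d \}$ and $\deg x = x_n$.

\subsection{Two orbits of inequalities}

Let $n = 3$, and let $C$ be the cone over the octagon with vertices $(\pm 1, \pm 2)$ and $(\pm 2, \pm 1)$. Here $C_+$ is not simplicial, so \eqref{old} does not apply. Cutting $C_+$ into four simplicial cones, and removing the facets visible from $\xi = (0,0,1)$, gives the following unimodular tiling.
\[
\begin{array}{c|c|c}
p & B & J(p) \\ \hline
(0,0,0) & (0,0,1),\ (0,1,1),\ (1,1,1) & \{1,2\} \\
(1,2,1) & (0,1,1),\ (1,1,1),\ (1,2,1) & \emptyset \\
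(0,2,1) & (0,1,1),\ (0,2,1),\ (1,2,1) & \{1\} \\
(3,3,2) & (1,1,1),\ (1,2,1),\ (3,3,2) & \{2\}
\end{array}
\]
Theorem~\ref{main} now gives $f_C$. By Corollary~\ref{ehrhart}, the Ehrhart series of the octagon is
\[
\frac{(1 + 6t + t^2) + 8t + 4t(1+t)}{(1-t)^3} + \frac{4t^2(1+t)}{(1-t)^2(1-t^2)} = \frac{1 + 18t + 9t^2}{(1-t)^3} \, .
\]

\subsection{Coefficients zero and one}

For $1 \leq k \leq d$ and $x \in \R^d$, let $\lVert x \rVert_{(k)}$ be the sum of the $k$ largest of the numbers $\lvert x_i \rvert$, and let $P_k$ be the unit ball of this norm. The cone over $P_k$ is the monoconditional cone with coefficient vector $(0, \ldots, 0, 1, \ldots, 1)$, having $k$ ones. The structure of its generating function was left open in \cite[Remark 4.5]{BBBS}. It can be found by a direct argument.

Put $[j]_t := 1 + t + \cdots + t^{j-1}$, and let $B_j(t) := (1-t)^{j+1} \sum_{m \geq 0} (2m+1)^j t^m$ be the Eulerian polynomial of the hyperoctahedral group of rank $j$.

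\begin{proposition}
With $t = z_n$, the cone $C$ over $P_k$ has generating function
\[
f_C = \sum_{\substack{S \subset [d] \\ \lvert S \rvert < k}} [k - \lvert S \rvert]_t \sum_{m \geq 0} t^{(k - \lvert S \rvert) m} \prod_{i \in S} \Bigl( \sum_{\lvert a \rvert > m} z_i^a t^{\lvert a \rvert} \Bigr) \prod_{i \in [d] \setminus S} \Bigl( \sum_{\lvert a \rvert \leq m} z_i^a \Bigr) .
\]
The Ehrhart series of $P_k$ is
\[
\sum_{j=0}^{k-1} \binom{d}{j} [k-j]_t \Bigl( \frac{2t}{1-t} \Bigr)^{j} \frac{B_{d-j}(t^k)}{(1-t^k)^{d-j+1}} \, .
\]
\end{proposition}

\begin{proof}
Fix $x \in \Z^d$. For $m \in \N$, put $S_m := \{ i \mid \lvert x_i \rvert > m \}$ and
\[
w_m := km + \sum_{i=1}^d \max(\lvert x_i \rvert - m, 0) = (k - \lvert S_m \rvert) \, m + \sum_{i \in S_m} \lvert x_i \rvert \, .
\]
Let $m_0$ be the $k$th largest of the $\lvert x_i \rvert$. Then $\lvert S_m \rvert < k$ if and only if $m \geq m_0$. Moreover, $w_{m_0} = \lVert x \rVert_{(k)}$ and $w_{m+1} - w_m = k - \lvert S_m \rvert$. So the intervals $[w_m, w_{m+1})$ with $\lvert S_m \rvert < k$ partition $[\lVert x \rVert_{(k)}, \infty)$, and the lattice points of $C$ above $x$ contribute
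\[
z_1^{x_1} \cdots z_d^{x_d} \sum_{m \,:\, \lvert S_m \rvert < k} [k - \lvert S_m \rvert]_t \, t^{w_m} .
\]
Summing over $x$ and collecting terms by $m$ and $S = S_m$ gives the first formula. The second follows by setting $z_1 = \cdots = z_d = 1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR}
R.~M. Adin, F.~Brenti, and Y.~Roichman, \emph{Descent representations and multivariate statistics}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3051--3082.

\bibitem{BBBS}
M.~Beck, T.~Bliem, B.~Braun, and C.~D. Savage, \emph{Lattice point generating functions and symmetric cones}, J. Algebraic Combin. \textbf{38} (2013), 543--566. Numbering as in the June 2012 version of arXiv:1206.1551.

\bibitem{BGLS}
M.~Beck, I.~M. Gessel, S.~Lee, and C.~D. Savage, \emph{Symmetrically constrained compositions}, Ramanujan J. \textbf{23} (2010), 355--369.

\bibitem{BO}
B.~Braun and M.~Olsen, \emph{Euler--Mahonian statistics and descent bases for semigroup algebras}, European J. Combin. \textbf{69} (2018), 237--254.

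\bibitem{Broer}
A.~Broer, \emph{The direct summand property in modular invariant theory}, Transform. Groups \textbf{10} (2005), 5--27.

\bibitem{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties}, American Mathematical Society, 2011.

\bibitem{CGS}
C.~Crowley, T.~Gong, and C.~Simpson, \emph{Toric varieties modulo reflections}, arXiv:2410.14653.

\bibitem{GS}
A.~M. Garsia and D.~Stanton, \emph{Group actions on Stanley--Reisner rings and invariants of permutation groups}, Adv. Math. \textbf{51} (1984), 107--201.

\bibitem{Hochster}
M.~Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. \textbf{51} (1973), 25--43.

\bibitem{Humphreys}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{KV}
M.~K\"oppe and S.~Verdoolaege, \emph{Computing parametric rational generating functions with a primal Barvinok algorithm}, Electron. J. Combin. \textbf{15} (2008), R16.

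\bibitem{Lorenz01}
M.~Lorenz, \emph{Multiplicative invariants and semigroup algebras}, Algebr. Represent. Theory \textbf{4} (2001), 293--304, arXiv:math/9901119.

\bibitem{Lorenz05}
M.~Lorenz, \emph{Multiplicative invariant theory}, Springer, 2005.

\bibitem{Maithani}
A.~Maithani, \emph{Homological properties of invariant rings of permutation groups}, arXiv:2511.07718.

\bibitem{Reichstein}
Z.~Reichstein, \emph{SAGBI bases in rings of multiplicative invariants}, Comment. Math. Helv. \textbf{78} (2003), 185--202.

\bibitem{Solomon}
L.~Solomon, \emph{A decomposition of the group algebra of a finite Coxeter group}, J. Algebra \textbf{9} (1968), 220--239.

\bibitem{Stapledon}
A.~Stapledon, \emph{Equivariant Ehrhart theory, commutative algebra and invariant triangulations of polytopes}, arXiv:2311.17273.

\bibitem{Steinberg}
R.~Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975), 173--177.

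\end{thebibliography}

\end{document}
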